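# Hamilton cycles in circulant digraphs with irredundant generating sets

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that if $S$ is an irredundant generating set of a finite cyclic group and $|S|\ge 3$, then the Cayley digraph determined by $S$ has a directed Hamilton cycle. This settles a 1985 conjecture of Curran and Witte. Consequently, a connected circulant digraph is hamiltonian whenever no two of its generators generate the group. The proof is constructive. It starts from a spanning set of disjoint directed cycles lifted from a quotient group, and merges them three at a time by local switches. These switches are adapted from the face-merging method of Ellingham and Ellis-Monaghan for embeddings of eulerian digraphs.

## 1. Introduction

When does a circulant digraph have a directed Hamilton cycle? That is, given a generating set $S$ of $\mathbb Z_n$, when can the elements of $\mathbb Z_n$ be arranged in a circle so that each is obtained from the previous one by adding an element of $S$? Does it help to know that every generator is needed?

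For two generators the answer depends on an arithmetic condition due to Rankin, which often fails. With three generators there are still infinitely many connected circulant digraphs with no Hamilton cycle. Curran and Witte conjectured that the obstructions disappear when there are at least three generators and none of them is redundant.

Our main result, Theorem 4.1, proves their conjecture. It follows (Corollary 4.2) that if a connected circulant digraph is not hamiltonian, then every irredundant generating subset of its connection set has exactly two elements.

The method comes from topological graph theory. Ellingham and Ellis-Monaghan [4] reduce the number of faces in an embedding of an eulerian digraph using two operations. Their Three Face Lemma merges three faces that meet at a vertex. Their Interlaced Faces Lemma uses two interlaced vertices on one face to absorb two other faces. In a Cayley digraph of an abelian group, three generators form hexagons that can play the role of those vertices. We construct spanning sets of disjoint cycles that contain enough hexagons for both operations to be applied, and that have an odd number of cycles.

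Section 2 gives terminology and Section 3 reviews earlier work. The results are stated in Section 4. Section 5 contains the supporting lemmas, Section 6 proves the main theorem, and Section 7 discusses what remains open.

## 2. Terminology

### 2.1. Cayley digraphs and factors

All groups are finite, abelian and written additively. For a generating set $S$ of $A$, the *Cayley digraph* $\mathrm{Cay}(A;S)$ has vertex set $A$ and an arc from $x$ to $x+s$, with *label* $s$, for each $x\in A$ and $s\in S$. It is *circulant* if $A$ is cyclic. All cycles are directed, and cycles of length two are allowed.

The set $S$ is *irredundant* if no proper subset of it generates $A$. For $s\in S$, let $\operatorname{ind}(s)$ be the index of $\langle S\setminus\{s\}\rangle$ in $A$.

**Observation 2.1.** Let $S$ be an irredundant generating set of $A$.

(a) If $T\subseteq S$, then the elements of $S\setminus T$ have distinct nonzero images in $A/\langle T\rangle$, and these images form an irredundant generating set.

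(b) Each $\operatorname{ind}(s)$ is at least $2$, and it divides every integer $u$ with $us\in\langle S\setminus\{s\}\rangle$.

(c) If $A$ is cyclic, then the numbers $\operatorname{ind}(s)$ are pairwise coprime.

Part (c) holds because any two of the subgroups $\langle S\setminus\{s\}\rangle$ together generate $A$.

Generators keep their names in quotient groups. The *weight* $\operatorname{wt}(Z)$ of a cycle $Z$ is the sum of the labels of its arcs. For a cycle in a quotient of $A$, we may evaluate this sum in $A$.

A *factor* is a set of disjoint cycles covering all vertices. If a factor or cycle uses the arc from $x$ to $x+s$, then $x$ *travels by* $s$, and $x+s$ is the *successor* of $x$. A *segment* of a factor is a sequence of distinct vertices, each after the first being the successor of the one before. Its *exit* is the successor of its last vertex.

### 2.2. Hexagons

Let $s,t,c$ be distinct generators. Suppose that in a factor $F$ the vertices $x+c$, $x+s$, $x+t$ travel by $s$, $t$, $c$, respectively. We call this a *hexagon* of $F$, and the three vertices are its *tails*. To *switch* the hexagon is to make the tails travel by $t$, $c$, $s$ instead.

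| tail | old successor | new successor |
|---|---|---|
| $x+c$ | $x+c+s$ | $x+c+t$ |
| $x+s$ | $x+s+t$ | $x+c+s$ |
| $x+t$ | $x+c+t$ | $x+s+t$ |

A switch permutes the successors of the tails cyclically, so it produces another factor. It does not change the number of arcs with any given label. Hexagons are *disjoint* if they have no common tail. Pairwise disjoint hexagons can be switched in any order.

### 2.3. Walls, holes and lifts

Let $S$ be an irredundant generating set of $A$, let $c\in S$ have order $N\ge2$, and put $\bar A=A/\langle c\rangle$. Suppose we are given some disjoint cycles in $\mathrm{Cay}(\bar A;S\setminus\{c\})$. We call them *walls*, and we call the vertices of $\bar A$ on no wall *holes*.

Suppose that on a wall $x$ travels by $s$ and $x+s$ travels by $t\ne s$. Then the pair $(x,x+s)$ is a *corner*, and it *faces* the vertex $x+t$. Corners are *disjoint* if they have no common vertex.

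The walls determine a factor $F_0$ of $\mathrm{Cay}(A;S)$. A vertex over a wall travels by the same generator as its image in $\bar A$, and a vertex over a hole travels by $c$. The $N$ vertices over a hole form a cycle of $F_0$, called a *column*.

Let $W=(\bar z_0\bar z_1\cdots\bar z_{\lambda-1})$ be a wall, with $\operatorname{wt}(W)=\nu c$ in $A$. Choose $z_0$ over $\bar z_0$, and let $z_0,z_1,\dots,z_{\lambda-1}$ be the segment of $F_0$ of length $\lambda$ starting there. For $h\in\mathbb Z_N$, *strand* $h$ is the segment
$$z_0+hc,\ z_1+hc,\ \dots,\ z_{\lambda-1}+hc .$$
Its exit is the first vertex of strand $h+\nu$. Hence the vertices over $W$ form
$$M(W)=\gcd(\nu,N)=[\langle c\rangle:\langle \operatorname{wt}(W)\rangle]$$
cycles of $F_0$, the *lifts* of $W$. Strands $h$ and $h'$ lie in the same lift exactly when $h\equiv h'\pmod{M(W)}$.

**Observation 2.2.** Suppose that $i\le\lambda-2$ and that $(\bar z_i,\bar z_{i+1})$ is a corner facing a hole $y$. Then for each $h\in\mathbb Z_N$ there is a hexagon $X(i,h)$ of $F_0$ with the following tails:

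- $z_{i+1}+hc$, on strand $h$;
- $z_i+(h+1)c$, on strand $h+1$;
- a vertex of the column over $y$, which increases by $c$ when $h$ increases by $1$.

To see this, take $x=z_i+hc$ in the definition of a hexagon. We call $h$ the *height* of $X(i,h)$.

## 3. Previous results

Circulant digraphs of outdegree two are completely understood.

**Theorem 3.1** (Rankin [10]). *A connected circulant digraph $\mathrm{Cay}(\mathbb Z_n;\{a,b\})$ is hamiltonian if and only if there are integers $u,v\ge0$ with $u+v=\gcd(ua+vb,n)=\gcd(a-b,n)$.*

Trotter and Erdős [11] determined when a Cartesian product of two directed cycles is hamiltonian, and Penn and Witte [9] studied cycles missing a single vertex in such products. With more factors there is no arithmetic condition.

**Theorem 3.2** (Curran and Witte [3]). *Every Cartesian product of three or more nontrivial directed cycles is hamiltonian.*

Such a product is the Cayley digraph of an irredundant generating set. Curran and Witte [3, p. 74] proposed the following, which is also recorded as [6, Conjecture 1.5].

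**Conjecture 3.3** (Curran and Witte). *Suppose that $\mathrm{Cay}(\mathbb Z_n;S)$ is connected, that $|S|\ge3$, and that $\mathrm{Cay}(\mathbb Z_n;S')$ is disconnected for every proper subset $S'$ of $S$. Then $\mathrm{Cay}(\mathbb Z_n;S)$ is hamiltonian.*

Theorem 3.2 gives the case in which $\mathbb Z_n$ is the direct sum of the subgroups $\langle s\rangle$. In general these subgroups intersect, as they do for $S=\{6,10,15\}$ in $\mathbb Z_{60}$. As far as we know, the conjecture has remained open even for $|S|=3$. Irredundancy cannot simply be dropped.

**Theorem 3.4** (Locke and Witte [6]). *For every $k\ge1$, the connected digraph $\mathrm{Cay}(\mathbb Z_{12k};\{6k,6k+2,6k+3\})$ is not hamiltonian.*

Further results for outdegree three appear in [7]. Recent work on arc-disjoint Hamilton paths with two generators appears in [8], and [2] surveys the area.

Permuting three successors cyclically is an old device. Locke and Witte [6, Section 2] use it in their parity arguments, and Guo, Duan and Xue [5] use it to merge cycles in permutation digraphs. Its combination with interlacing is taken from [4], which builds on work of Bonnington, Conder, Morton and McKenna [1]. Counting the lifts of a cycle by its weight is also standard. Our proof is self-contained and does not use the theorems above.

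## 4. Statement of results

The main result confirms Conjecture 3.3.

**Theorem 4.1.** *Let $S$ be an irredundant generating set of $\mathbb Z_n$ with $|S|\ge3$. Then $\mathrm{Cay}(\mathbb Z_n;S)$ has a directed Hamilton cycle.*

The proof occupies Sections 5 and 6. We first note two consequences. Every generating set contains an irredundant one, and a single generator of $\mathbb Z_n$ gives a Hamilton cycle by itself. This yields the following.

**Corollary 4.2.** *Let $n\ge2$. If $\mathrm{Cay}(\mathbb Z_n;S)$ is connected and not hamiltonian, then every irredundant generating subset of $S$ has exactly two elements. In particular, if $S$ generates $\mathbb Z_n$ and $\gcd(n,s,t)>1$ for all $s,t\in S$, then $\mathrm{Cay}(\mathbb Z_n;S)$ is hamiltonian.*

Together with Theorem 3.1, we obtain a complete answer for irredundant sets.

**Corollary 4.3.** *Let $S$ be an irredundant generating set of $\mathbb Z_n$, where $n\ge2$. Then $\mathrm{Cay}(\mathbb Z_n;S)$ is hamiltonian unless $|S|=2$ and the condition of Theorem 3.1 fails.*

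The smallest case of Theorem 4.1 illustrates the construction.

**Example 4.4.** In $\mathbb Z_{30}$ take $a=10$, $b=6$ and $c=15$. The digraph $\mathrm{Cay}(\mathbb Z_{15};\{a,b\})$ has a cycle with nine arcs labelled $a$ and five labelled $b$, and one of its corners faces the missing vertex. Its weight in $\mathbb Z_{30}$ is $0$, so $F_0$ consists of two lifts of length $14$ and a column of length $2$. One switch merges these into a Hamilton cycle.

## 5. Supporting lemmas

### 5.1. General lemmas for merging cycles

The first two lemmas are our versions of the Three Face Lemma and the Interlaced Faces Lemma of [4].

**Lemma 5.1 (Three Cycle Lemma).** *If the tails of a hexagon lie on three distinct cycles of a factor, then switching it merges these cycles into one and leaves all other cycles unchanged.*

*Proof.* Write each of the three cycles as a segment ending at its tail. The switch joins these segments in a cyclic order. ∎

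**Lemma 5.2 (Interlacing Lemma).** *Let $P$ and $Q$ be disjoint segments of a factor, and let $C$ and $C'$ be distinct cycles of the factor that avoid $P$ and $Q$. Let $X$ and $X'$ be disjoint hexagons with tails $u,v,y$ and $u',v',y'$, respectively. Suppose that $u$ precedes $u'$ on $P$, that $v$ precedes $v'$ on $Q$, and that $y\in C$ and $y'\in C'$.*

*After $X$ and $X'$ are switched, the vertices of $P$, $Q$, $C$ and $C'$ form two segments $P'$ and $Q'$. The segment $P'$ has the same first vertex and exit as $P$, and it ends with the part of $P$ after $u'$. The corresponding statement holds for $Q'$, $Q$ and $v'$.*

*Proof.* Write $P=P_1P_2P_3$, where $P_1$ ends at $u$, $P_2$ ends at $u'$, and $P_3$ may be empty. Write $Q=Q_1Q_2Q_3$ similarly. Regard $C$ and $C'$ as segments ending at $y$ and $y'$.

Switching $X$ makes $Q_2$ follow $P_1$ and makes $P_2$ follow $Q_1$, with $C$ inserted at one of these two junctions. Switching $X'$ exchanges the continuations again, and inserts $C'$. Apart from the insertions, $P'=P_1Q_2P_3$ and $Q'=Q_1P_2Q_3$. ∎

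For the rest of this subsection we use the setting of Section 2.3. An *assignment* to a wall $W$ is a nonempty set $Y$ of holes together with, for each $y\in Y$, a chosen corner of $W$ facing $y$. It is *admissible* if

- $|Y|+M(W)$ is odd, and
- some vertex of $W$ is not the first vertex of a chosen corner.

The next lemma shows that an admissible assignment lets us merge all lifts of $W$ with all columns over $Y$. Put
$$E=\{0,\,2c,\,4c,\,\dots,\,(2\lfloor N/2\rfloor-2)c\},$$
and note that $E$ and $E+c$ are disjoint.

**Lemma 5.3 (Wall Lemma).** *Let $Y$ be an admissible assignment to $W$. There is a set $\mathcal X$ of pairwise disjoint hexagons of $F_0$, each lying over a chosen corner and the hole it faces, with the following properties.*

(a) *For each $y\in Y$, the tails of $\mathcal X$ in the column over $y$ lie in a translate of $E$.*

(b) *Let $F$ be a factor that agrees with $F_0$ at all vertices over $W$ and at all tails of $\mathcal X$. Suppose that for each $y\in Y$ the vertices over $y$ lie on a single cycle $C_y$ of $F$, and that these cycles are distinct. Then switching all of $\mathcal X$ merges the lifts of $W$ and the cycles $C_y$ into one cycle, and leaves all other cycles unchanged.*

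*The same holds for every translate of $\mathcal X$ by a multiple of $c$.*

*Proof.* Let $M=M(W)$ and $j=|Y|$. Number the vertices of $W$ so that $\bar z_{\lambda-1}$ is not the first vertex of a chosen corner. The chosen corners then start at positions $i_1<\dots<i_j\le\lambda-2$. Since $j-(M-1)$ is even, we can define $\mathcal X$ as follows.

- If $j\ge M-1$, take the hexagons of height $0$ at the first $j-M+1$ corners. At the remaining $M-1$ corners take the hexagons of heights $0,1,\dots,M-2$, in order.
- If $j<M-1$, take the hexagons of heights $0,1,\dots,j-1$ at the $j$ corners, in order. At the last corner also take those of heights $j+1,j+3,\dots,M-2$.

All heights lie in $\{0,\dots,N-2\}$, and they never decrease from one corner to a later one. Part (a) is immediate from Observation 2.2.

Hexagons of different heights at the same corner are disjoint. Different corners face different holes. So hexagons at different corners can share a tail only if they are $X(i,h)$ and $X(i+1,h')$ with $h\equiv h'+1\pmod N$. This is impossible, since $0\le h\le h'\le N-2$. Thus the hexagons of $\mathcal X$ are pairwise disjoint, and their tails occur along each strand in the order of their corners.

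To prove (b), first suppose that $j\ge M-1$. Switch the first $j-M+1$ hexagons in consecutive pairs, applying the Interlacing Lemma to strands $0$ and $1$ each time. Each pair absorbs two of the cycles $C_y$. The modified strands keep their first vertices and exits, and they keep the tails of all later hexagons. So the strands still form $M$ cycles, indexed by residues modulo $M$.

Now switch the remaining hexagons in order. The one of height $h$ has one tail on the cycle that already contains strands $0,\dots,h$. Its other tails lie on the cycle containing strand $h+1$ and on a cycle $C_y$ not yet used. These three cycles are distinct, so the Three Cycle Lemma merges them. At the end there is one cycle.

Next suppose that $j<M-1$. In the same way, the first $j$ hexagons merge all the cycles $C_y$ with the lifts containing strands $0,\dots,j$. Each further hexagon has its column tail on this merged cycle and its other tails on two unused lifts. The Three Cycle Lemma therefore absorbs the remaining lifts in pairs.

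Replacing $z_0$ by another vertex over $\bar z_0$ gives the statement about translates. ∎

When there are several walls, we link them through shared holes.

**Lemma 5.4 (Lifting Lemma).** *Let $W_1,\dots,W_g$ be the walls, with admissible assignments $Y_1,\dots,Y_g$. Suppose that $|Y_i\cap Y_{i+1}|=1$ for $1\le i<g$, and that all other pairs of these sets are disjoint. Put $Y=Y_1\cup\dots\cup Y_g$.*

*Then $\mathrm{Cay}(A;S)$ has a cycle $Z$ whose vertices are exactly those over the walls and over $Y$, and*
$$\operatorname{wt}(Z)=N\Big(|Y|\,c+\sum_{i=1}^g\operatorname{wt}(W_i)\Big)$$
*as a formal sum of generators. If a corner of a wall is disjoint from all chosen corners and faces a hole $y$, then the vertices over $y$ are faced by pairwise disjoint corners of $Z$ lying over that corner.*

*Proof.* Start with $F_0$ and apply the Wall Lemma to $W_1,\dots,W_g$ in turn. We claim that after step $i$ the vertices over $W_1,\dots,W_i$ and over $Y_1\cup\dots\cup Y_i$ form one cycle, and all other vertices still travel as in $F_0$. This is clear for $i=1$.

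At step $i+1$, exactly one hole $y$ of $Y_{i+1}$ has been used, and it was used only at step $i$. The tails already switched in its column lie in some set $z+E$. Translate the hexagons for $W_{i+1}$ so that their tails in this column lie in $z+c+E$. The hypotheses of Lemma 5.3(b) then hold, with $C_y$ equal to the cycle built so far. This proves the claim.

The weight formula holds because switches preserve the number of arcs with each label. For the last statement, no vertex over the given corner is a tail of a switched hexagon. So its $N$ lifts are corners of $Z$, and they face the $N$ vertices over $y$. ∎

### 5.2. Lemmas using two generators

We now construct walls. They are the familiar lattice staircases of rational slope, or Christoffel paths.

Let $\bar A$ be generated by distinct nonzero elements $a$ and $b$. Let $\alpha,\beta$ be distinct coprime positive integers, and put
$$L=\alpha+\beta,\qquad \mu=\min(\alpha,\beta).$$
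Let $e$ be the order of $\alpha a+\beta b$ in $\bar A$, and let $m=|\bar A|/e$.

The map $(u,v)\mapsto\alpha v-\beta u$ sends $\mathbb Z^2$ onto $\mathbb Z$, and its kernel is generated by $(\alpha,\beta)$. It therefore induces a surjective homomorphism
$$\varphi:\bar A\to\mathbb Z_m,\qquad \varphi(a)=-\beta,\qquad \varphi(b)=\alpha,$$
with kernel $\langle\alpha a+\beta b\rangle$. We call $\varphi(x)$ the *value* of $x$. Each value is taken by exactly $e$ vertices.

**Lemma 5.5 (Staircase Lemma).** *Suppose that $L\le m$, and let $\rho\in\mathbb Z_m$. The vertices with values $\rho,\dots,\rho+L-1$ are the vertices of a cycle of weight $e(\alpha a+\beta b)$ with the following properties.*

(a) *Some vertex of the cycle is not the first vertex of a corner.*

(b) *For $1\le d\le\mu$, each vertex of value $\rho-d$ is faced by a corner, which we call a left corner of depth $d$. Each vertex of value $\rho+L-1+d$ is faced by a corner, which we call a right corner of depth $d$.*

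(c) *A left or right corner of depth $1$ is disjoint from every other left or right corner of depth less than $\mu$.*

*Proof.* By translating, we may assume $\rho=0$. Let the vertices with values in $[0,\beta-1]$ travel by $b$, and those with values in $[\beta,L-1]$ travel by $a$. On the values $0,\dots,L-1$ this acts as addition of $\alpha$ modulo $L$, which is a single cycle because $\gcd(\alpha,L)=1$.

One circuit of the values adds $\alpha a+\beta b$, and this element generates $\ker\varphi$. So we obtain a single cycle with the stated weight. Since $\alpha\ne\beta$, its labels cannot alternate, which gives (a).

A vertex $x$ of value $\beta-d$ travels by $b$ to a vertex of value $L-d$, which travels by $a$. This corner faces $x+a$, of value $-d$. Similarly, a vertex $x$ of value $\beta-1+d$ travels by $a$ to a vertex of value $d-1$, which travels by $b$. This corner faces $x+b$, of value $L-1+d$. This proves (b).

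For (c), the values on a left corner of depth $d$ are $\beta-d$ and $L-d$. Those on a right corner of depth $d'$ are $d'-1$ and $\beta-1+d'$. In each pair the first value is less than $\beta$ and the second is at least $\beta$. It follows that distinct corners on the same side are disjoint. It also follows that a left and a right corner can meet only if $d+d'\in\{\alpha+1,\beta+1\}$. If one of the depths is $1$, the other must then be at least $\mu$. ∎

Next we place several staircases around $\mathbb Z_m$. If the gaps between them have suitable sizes, only one parity condition remains.

**Lemma 5.6 (Gap Lemma).** *Let $\{a,b,c\}$ be an irredundant generating set of $A$ such that $\bar A=A/\langle c\rangle$ has odd order. Use the notation above, and put $w=e(\alpha a+\beta b)$ and $M=[\langle c\rangle:\langle w\rangle]$. Let $g\ge1$ and $D\le\mu$ be integers, and suppose that*
$$m=gL+\gamma_1+\dots+\gamma_g,$$
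*where $2\le\gamma_i\le2D-2$ for $i<g$ and $1\le\gamma_g\le2D$. Put $j=e(m-gL)$, and suppose that $j+gM$ is odd.*

(a) *The digraph $\mathrm{Cay}(A;\{a,b,c\})$ is hamiltonian.*

(b) *If also $D<\mu$, $g\ge2$ and $\gamma_g\ge2$, then it has a cycle of weight $N(gw+(j-2)c)$ that misses exactly $2N$ vertices, and these vertices are faced by pairwise disjoint corners. Here $N$ is the order of $c$.*

*Proof.* Divide $\mathbb Z_m$ into consecutive intervals of lengths $L,\gamma_1,L,\gamma_2,\dots,L,\gamma_g$. The Staircase Lemma gives walls $W_1,\dots,W_g$ on the intervals of length $L$, each with $M$ lifts. There are $j$ holes, and gap $i$ lies between $W_i$ and $W_{i+1}$, where $W_{g+1}=W_1$. We assign holes to walls using corners of depth at most $D$.

Begin with gap $g$. Assign the holes with its first $\lceil\gamma_g/2\rceil$ values to $W_g$, using right corners. Assign the others to $W_1$, using left corners. For (b), withhold one hole of depth $1$ from each of these two groups.

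Now treat the gaps $i=1,\dots,g-1$ in order. Choose an integer $u$ with
$$\max(1,\gamma_i-D+1)\le u\le\min(D,\gamma_i).$$
Assign the holes with the first $u$ values of the gap to $W_i$, and the remaining holes of the gap to $W_{i+1}$. Also assign to $W_{i+1}$ one hole with the $u$th value, so that this hole is shared. All depths used are at most $D$.

Since $2\le\gamma_i\le2D-2$, at least two consecutive choices of $u$ are available. Increasing $u$ by one adds $e$ holes to the set $Y_i$ assigned to $W_i$, and $e$ is odd. So we may choose $u$ to make $|Y_i|+M$ odd.

There are $g-1$ shared holes, and either zero or two holes are withheld. Hence
$$\sum_{i=1}^g(|Y_i|+M)\equiv j+(g-1)+gM\equiv g\pmod2 .$$
The first $g-1$ terms are odd, so the last one is odd too. Every $Y_i$ is nonempty: it contains a shared hole if $g\ge2$, and it contains all holes if $g=1$. By Lemma 5.5(a), all the assignments are admissible.

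The Lifting Lemma now gives (a). In (b), the two withheld holes are faced by corners of depth $1$ on two different walls. By Lemma 5.5(c) these corners are disjoint from all chosen corners. The Lifting Lemma gives (b) as well. ∎

The parity condition in the Gap Lemma always holds when $g$ is even, because $j$ is then odd. Our last lemma will allow us to make $g$ even, with two exceptions.

**Lemma 5.7 (Two Wall Lemma).** *Let $p<q$ be odd primes with $(p,q)\notin\{(3,5),(3,7)\}$, and put $\beta=q$. There is a positive multiple $\alpha$ of $p$, coprime to $\beta$, such that*
$$pq=2L+\gamma+\gamma'\qquad\text{for some integers}\qquad 2\le\gamma\le\gamma'\le2\mu-2 .$$
*If $p\ge5$, we may also require $\gamma'\le2\mu-4$.*

*Proof.* Put $\Gamma=pq-2\alpha-2q$. For $\alpha=p$ we have $\Gamma=(p-2)(q-2)-4\ge5$. Let $\alpha$ be the largest multiple of $p$ for which $\Gamma\ge5$. Then $\alpha<pq$, so $\alpha$ is coprime to $q$.

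Since $\Gamma$ is odd, maximality gives $\Gamma\le2p+3$. Take $\gamma=(\Gamma-1)/2$ and $\gamma'=(\Gamma+1)/2$. Then $\gamma\ge2$, $\gamma'\le p+2$ and $\mu\ge p$.

- If $p\ge7$, then $\gamma'\le p+2\le2\mu-4$.
- If $p=5$ and $\alpha\ge10$, then $\mu\ge7$, so $\gamma'\le7\le2\mu-4$.
- If $p=\alpha=5$, then $\Gamma=3q-10\le13$. So $q=7$ and $\gamma'=6=2\mu-4$.
- If $p=3$, then $\Gamma=q-2\alpha$ is not divisible by $3$. So $\Gamma\le7$ and $\gamma'\le4\le2\mu-2$. ∎

## 6. Proof of the main result

We restate the theorem before proving it.

**Theorem 4.1.** *Let $S$ be an irredundant generating set of $\mathbb Z_n$ with $|S|\ge3$. Then $\mathrm{Cay}(\mathbb Z_n;S)$ has a directed Hamilton cycle.*

*Proof.* For each $s\in S$ choose a prime $p_s$ dividing $\operatorname{ind}(s)$. By Observation 2.1 these primes are distinct. We name the generators $a,b,c_1,\dots,c_k$, where $k\ge1$, as follows.

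If $n$ is even, let $c_1$ be an odd element of $S$. If $n$ is odd, let $c_1$ be the generator with the smallest prime. In both cases $\langle c_1\rangle$ has odd index in $\mathbb Z_n$, so $p_s$ is odd for every $s\ne c_1$. Among the other generators, let $a$ and $b$ be the two with the largest primes, with
$$p=p_a<q=p_b .$$
If $n$ is odd or $k\ge2$, then $p$ and $q$ are the two largest of at least three distinct odd primes. So in those cases $p\ge5$.

For $0\le i\le k$ put
$$K_i=\langle c_{i+1},\dots,c_k\rangle,\qquad A_i=\mathbb Z_n/K_i .$$
Then $A_k=\mathbb Z_n$, and $A_i=A_{i+1}/\langle c_{i+1}\rangle$ for $i<k$. The set $\{a,b,c_1,\dots,c_i\}$ is an irredundant generating set of $A_i$. The group $A_0$ has odd order.

We apply Section 5.2 with $A=A_1$, $c=c_1$ and $\bar A=A_0$, always choosing $\alpha$ and $\beta$ so that $p\mid\alpha$ and $q\mid\beta$. If $ua+vb=0$ in $A_0$, then $p\mid u$ and $q\mid v$ by Observation 2.1(b), so $pq$ divides $\alpha v-\beta u$. By the definition of $\varphi$, the integers $\alpha v-\beta u$ arising in this way are exactly the multiples of $m$. Therefore
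$$m=\ell pq\qquad\text{for some odd integer }\ell,$$
which may depend on $\alpha$ and $\beta$.

Cases 1 and 2 treat three generators. Case 3 treats larger sets by lifting one generator at a time.

**Case 1.** *Suppose that $k=1$ and $(p,q)\notin\{(3,5),(3,7)\}$.*

Take $\alpha,\beta,\gamma,\gamma'$ from the Two Wall Lemma. Then $m=2\ell L+\ell(\gamma+\gamma')$. Use $g=2\ell$ walls, with gaps alternately $\gamma$ and $\gamma'$, and take $D=\mu$. Since $g$ is even and $e$ and $m$ are odd, $j+gM$ is odd. Part (a) of the Gap Lemma gives a Hamilton cycle.

**Case 2.** *Suppose that $k=1$ and $(p,q)\in\{(3,5),(3,7)\}$.*

Here $n$ is even, so elements of $\mathbb Z_n$ have a parity, and $c_1$ is odd. The number $M=[\langle c_1\rangle:\langle w\rangle]$ is odd exactly when $w=e(\alpha a+\beta b)$ is odd. Since $e$ and $m$ are odd,
$$j+gM\equiv1+g(\alpha+\beta)+g(\alpha a+\beta b)=1+g\big(\alpha(a+1)+\beta(b+1)\big)\pmod2 .$$
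Choose $(\alpha,\beta)$ from the following table. In each row $\alpha(a+1)+\beta(b+1)$ is even, so $j+gM$ is odd for every $g$.

| $(p,q)$ | parities | $(\alpha,\beta)$ | $pq-L$ | $2\mu-2$ |
|---|---|---|---|---|
| $(3,5)$ | $b$ odd | $(6,5)$ | $4$ | $8$ |
| $(3,5)$ | $a$ odd, $b$ even | $(3,10)$ | $2$ | $4$ |
| $(3,5)$ | both even | $(9,5)$ | $1$ | $8$ |
| $(3,7)$ | $b$ odd | $(12,7)$ | $2$ | $12$ |
| $(3,7)$ | $a$ odd, $b$ even | $(3,14)$ | $4$ | $4$ |
| $(3,7)$ | both even | $(9,7)$ | $5$ | $12$ |

Take $D=\mu$. In every row except the third, use $g=\ell$ walls with all gaps equal to $pq-L$.

In the third row we have $L=14$, $D=5$ and $m=15\ell$.

- If $\ell=1$, take $g=1$ and $\gamma_1=1$.
- If $\ell=3$, take $g=2$, $\gamma_1=8$ and $\gamma_2=9$.
- If $\ell\ge5$, take $g=\lceil15\ell/22\rceil$. Then $16g\le15\ell\le22g$, so all gaps can be chosen between $2$ and $8$.

In each situation part (a) of the Gap Lemma gives a Hamilton cycle.

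**Case 3.** *Suppose that $k\ge2$.*

For $1\le i<k$, call a cycle $Z$ of $\mathrm{Cay}(A_i;\{a,b,c_1,\dots,c_i\})$ *good* if the following hold.

1. The number of vertices missed by $Z$ is even and at least $4$.
2. The missed vertices are faced by pairwise disjoint corners of $Z$.
3. The weight of $Z$, evaluated in $\mathbb Z_n$, generates a subgroup of odd index in $K_i$.

We use a simple fact about weights. Let $N_i=[K_{i-1}:K_i]\ge2$, which is the order of $c_i$ in $A_i$.

> $(*)$ If $z$ generates a subgroup of odd index in $K_{i-1}$ and $z'\in K_{i-1}$, then $N_i(z+2z')$ generates a subgroup of odd index in $K_i$.

Indeed, an element of a cyclic group generates a subgroup of odd index exactly when it lies in no subgroup of index $2$. So $z+2z'$ has this property in $K_{i-1}$. Multiplication by $N_i$ maps $K_{i-1}$ onto $K_i$, which proves $(*)$.

*There is a good cycle for $i=1$.* Since $p\ge5$, the Two Wall Lemma gives gaps $\gamma,\gamma'\le2\mu-4$. Use $g=2\ell$ walls as in Case 1, but take $D=\mu-1$. Again $j$ and $j+gM$ are odd.

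Part (b) of the Gap Lemma gives a cycle satisfying conditions 1 and 2, with weight
$$N_1\big(gw+(j-2)c_1\big).$$
Here $w\in K_0$, and $g$ and $j-3$ are even. So $gw+(j-2)c_1=c_1+2z'$ for some $z'\in K_0$. Since $\langle c_1\rangle$ has odd index in $K_0$, condition 3 follows from $(*)$.

*Lifting a good cycle.* Let $Z$ be a good cycle in $A_i$, missing $j'$ vertices. Regard $Z$ as the only wall for lifting to $A_{i+1}$, with $c=c_{i+1}$. Its number of lifts is
$$M(Z)=[K_i:\langle\operatorname{wt}(Z)\rangle+K_{i+1}],$$
which is odd by condition 3.

Any nonempty set of an even number of holes, with the corners from condition 2, is therefore an admissible assignment. The second requirement for admissibility holds because the second vertex of a chosen corner lies in no other chosen corner.

If $i+1<k$, assign all but two of the holes. The Lifting Lemma gives a cycle in $A_{i+1}$ that misses $2N_{i+1}$ vertices, and these are faced by pairwise disjoint corners. Its weight is
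$$N_{i+1}\big(\operatorname{wt}(Z)+(j'-2)c_{i+1}\big).$$
Since $j'-2$ is even, $(*)$ shows that this cycle is good.

By induction there is a good cycle in $A_{k-1}$. Assign all of its holes. The Lifting Lemma then gives a Hamilton cycle of $\mathrm{Cay}(\mathbb Z_n;S)$. ∎

Every wall, assignment and switch in this proof is given explicitly. So the Hamilton cycle can be found in time polynomial in $n$.

## 7. Conclusion

It is natural to ask whether Theorem 4.1 holds for all finite abelian groups, as Theorem 3.2 suggests. We have not proved this. The lemmas of Section 5 do not require the group to be cyclic. Section 6 does use cyclicity, to obtain distinct primes $p$ and $q$ and to control parity through the generator $c_1$. Some new ingredient is needed when $|S|=3$ and all three quotients $A/\langle s\rangle$ are isomorphic to $\mathbb Z_2\times\mathbb Z_2$, since no wall in such a quotient has a corner facing a hole.

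For redundant generating sets, Theorem 3.4 shows that outdegree three is not enough. As far as we know, it is open whether every connected circulant digraph of outdegree at least four is hamiltonian. Corollary 4.2 reduces that question to connection sets in which every irredundant generating subset has exactly two elements.

## References

1. C. P. Bonnington, M. Conder, M. Morton and P. McKenna, Embedding digraphs on orientable surfaces, *J. Combin. Theory Ser. B* 85 (2002), 1–20.
2. S. J. Curran and J. A. Gallian, Hamiltonian cycles and paths in Cayley graphs and digraphs: a survey, *Discrete Math.* 156 (1996), 1–18.
3. S. J. Curran and D. Witte, Hamilton paths in Cartesian products of directed cycles, in *Cycles in Graphs*, Ann. Discrete Math. 27 (1985), 35–74.
4. M. N. Ellingham and J. A. Ellis-Monaghan, Maximum genus embeddings of dense eulerian graphs with specified faces, arXiv:2409.14531 (2024).
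5. J. Guo, M. Duan and J. Xue, Hamiltonian paths in the permutation digraphs $P(n,n-2)$, arXiv:2608.15287 (2026).
6. S. C. Locke and D. Witte, On non-Hamiltonian circulant digraphs of outdegree three, *J. Graph Theory* 30 (1999), 319–331.
7. D. W. Morris, J. Morris and K. Webb, Hamiltonian cycles in $(2,3,c)$-circulant digraphs, *Discrete Math.* 309 (2009), 5484–5490.
8. S. Park, Two arc-disjoint Hamiltonian paths in finite two-generated abelian Cayley digraphs, arXiv:2605.27241 (2026).
9. L. E. Penn and D. Witte, When the Cartesian product of two directed cycles is hypo-Hamiltonian, *J. Graph Theory* 7 (1983), 441–443.
10. R. A. Rankin, A campanological problem in group theory, *Proc. Cambridge Philos. Soc.* 44 (1948), 17–25.
11. W. T. Trotter and P. Erdős, When the Cartesian product of directed cycles is Hamiltonian, *J. Graph Theory* 2 (1978), 137–142.
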